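\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Av}{\mathrm{Av}}

\begin{document}
\title[Random waves and nodal domains in triangles]{On random wave behaviour and nodal domains in triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Dirichlet eigenfunctions of Euclidean triangles at the scale of the wavelength. For a generic triangle, along a set of indices of upper density one, we prove three predictions of Berry's random wave model. The mass equidistributes in most discs of any radius much larger than the wavelength, the local autocorrelation is the Bessel function $J_0$, and four point correlations are Gaussian after removal of a small $L^2$ error. Approximate versions hold for scalene triangles whose angles have a large prime denominator. We deduce the Bogomolny--Schmit law for nodal domains of at least wavelength size, for random combinations of $K$ consecutive eigenfunctions, however slowly $K$ tends to infinity.
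\end{abstract}
\maketitle

\section{Introduction}
Let $P\subset\R^2$ be a triangle of area one. Let $(\varphi_j)$ be a real orthonormal basis of Dirichlet eigenfunctions, extended by zero outside $P$, with
$$-\Delta\varphi_j=\lambda_j^2\varphi_j,\qquad \lambda_1\le\lambda_2\le\cdots.$$
A property is called {\it generic} if it holds on a dense $G_\delta$ subset of the two dimensional space of triangles. A generic triangle has simple spectrum \cite{HJ}, so its eigenbasis is unique up to signs.

Berry \cite{Berry} conjectured that eigenfunctions of a chaotic billiard, seen at the scale $1/\lambda_j$, resemble the centered Gaussian field $F$ on $\R^2$ with covariance
$$\mathbb E\,F(y)F(y')=J_0(y-y'),\qquad J_0(y):=J_0(|y|).$$
Bogomolny and Schmit \cite{BS} inferred that the number of nodal domains should be asymptotic to a universal multiple of $\lambda_j^2$. Jakobson and Naud \cite{JN} asked for a lower bound of that order for Eisenstein series on Schottky surfaces; see Ingremeau \cite{Ing1} for subsequent progress. In the setting of \cite{JN} the eigenfunction is a convergent sum of plane waves, and this yields the equidistribution and the uniform bounds on which the nodal estimates rest. In a bounded domain there is no such expansion. Quantum ergodicity does not even prevent the mass from sitting on a set of vanishing area. Our main result overcomes this difficulty for triangles.

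As in \cite{ABL,Ing2}, we look at a function from a random point and in a random frame. Let $\E$ denote the average over $(x,\omega)\in P\times O(2)$, and set
$$f^{[j]}(y)=f(x+\omega y/\lambda_j),\qquad y\in\R^2.$$

\begin{thm}\label{main}
For a generic triangle there is a set $\mathcal J\subset\mathbb N$ of upper density one such that the following holds as $j\to\infty$ in $\mathcal J$.
\begin{enumerate}
\item If $r_j\to0$ and $\lambda_jr_j\to\infty$, then for every $y\in\R^2$,
$$\int_P\Big|\frac1{\pi r_j^2}\int_{B(x,r_j)}\varphi_j(z)\varphi_j(z+y/\lambda_j)\,dz-J_0(y)\Big|\,dx\longrightarrow0.$$
\item There are real functions $v_j$ with $\|\varphi_j-v_j\|_{L^2}\to0$ such that for all $y_1,\dots,y_4\in\R^2$,
$$\E\prod_{i=1}^4v_j^{[j]}(y_i)\longrightarrow\mathbb E\prod_{i=1}^4F(y_i).$$
In particular $\int_Pv_j^4\to3$ and $\liminf\|\varphi_j\|_{L^1}\ge3^{-1/2}$.
\end{enumerate}
\end{thm}

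For $y=0$, the first statement is equidistribution of mass down to the Planck scale, with no loss in the radius. For general $y$ it is Berry's autocorrelation conjecture, with an average over an arbitrarily slowly growing number of wavelengths.

At the macroscopic scale, equidistribution in rational polygons is due to Marklof and Rudnick \cite{MR}. For generic polygons it follows from \cite{KMS,ZZ}, and ergodicity of every irrational triangle is proved in the recent preprint \cite{OA}. In negative curvature, Han \cite{Han} and Hezari--Rivi\`ere \cite{HR} reach radii which are negative powers of $\log\lambda$. Results near the Planck scale are known on the square torus \cite{LR,GW} and for dihedral Maass forms \cite{HK}, where they rely on arithmetic formulas for the eigenfunctions. No formula for $\varphi_j$ is used here.

Theorem \ref{main} comes from a statement about explicit triangles, for which we need a definition.

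\begin{defi}\label{reg}
An index $j$ is $\epsilon$-regular if the following two conditions hold.
\begin{itemize}
\item[(a)] There is a real $v\in L^2\cap L^4(\R^2)$ with $\|\varphi_j-v\|_{L^2}<\epsilon$ such that, for $p\in\{2,4\}$ and all $|y_i|\le1/\epsilon$,
$$\Big|\E\prod_{i=1}^pv^{[j]}(y_i)-\mathbb E\prod_{i=1}^pF(y_i)\Big|<\epsilon.$$
\item[(b)] For all integers $1\le K\le1/\epsilon$ and all $|y|,|y'|\le1/\epsilon$,
$$\E\Big|\frac1K\sum_{n=0}^{K-1}\varphi_{j+n}^{[j]}(y)\varphi_{j+n}^{[j]}(y')-J_0(y-y')\Big|<\frac2{\sqrt K}+\epsilon.$$
\end{itemize}
\end{defi}

\begin{thm}\label{main2}
For all $\eta,\epsilon>0$ there is $k_0$ with the following property. Let $k\ge k_0$ be prime, and let $P$ have angles $\pi q_i/k\ge\eta$, where $q_1,q_2,q_3$ are distinct integers. Then, for every eigenbasis, the indices which are not $\epsilon$-regular have upper logarithmic density at most $\epsilon$. Moreover, there are arbitrarily large $N$ such that every eigenbasis has fewer than $\epsilon N$ of these indices in $[1,N]$.
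\end{thm}

We turn to nodal domains. Let $c_{NS}>0$ be the mean number of nodal domains of $F$ per unit area \cite{NS}. Given independent standard Gaussian variables $\xi_n$, put
$$f_j=K_j^{-1/2}\sum_{n=0}^{K_j-1}\xi_n\varphi_{j+n},$$
and let $\mathcal N(f_j)$ be the number of nodal domains of $f_j$ of area at least $\lambda_j^{-2}$. For an exact eigenfunction this area condition would be automatic, by the Faber--Krahn inequality.

\begin{cor}\label{domains}
Let $P$ and $\mathcal J$ be as in Theorem \ref{main}. If $K_j\to\infty$ and $K_j=o(j)$, then along $\mathcal J$,
$$\mathbb E\,\big|\lambda_j^{-2}\mathcal N(f_j)-c_{NS}\big|\longrightarrow0.$$
\end{cor}

For general surfaces, the nodal laws and local universality results of \cite{NS,SW,CH} use windows containing at least of the order of $\lambda$ eigenfunctions. Here the number may grow as slowly as one wishes. We do {\it not} prove the nodal law for $K_j=1$, which is known for certain toral eigenfunctions \cite{Bo,BW}. The missing step is described in $\S5$.

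The paper is organized as follows. In $\S2$ we unfold the triangle and decompose an eigenfunction into wave packets of width about $\lambda^{-1/3}$ and length about $\lambda^{1/3}$. This is the length at which diffraction by the corners becomes significant. A packet has area of order one, so we must prevent an eigenfunction from living on a bounded number of packets. Conservation of flux shows that it could do so only by circulating along short loops of a renormalized surface. In $\S3$ we show, using Teichm\"uller dynamics, that such loops are rare when $k$ is large. The two theorems are proved in $\S4$, and the corollary in $\S5$.

\section{Wave packets and basic estimates}
\subsection{Unfolding and parameters}
Until $\S4.4$, the triangle is as in Theorem \ref{main2}. Its unfolding $S$ is a translation surface made of $2k$ copies of $P$. The singular set $\Sigma$ consists of three cone points, of angles $2\pi q_i$. The dihedral group $D_k$ acts on $S$, and contains an element whose linear part is the rotation by $2\pi/k$. Let $m$ be the normalized area measure. By odd reflection, the $\varphi_j$ become smooth solutions of the Helmholtz equation on $S\setminus\Sigma$, orthonormal in $L^2(m)$.

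Fix a small $\alpha>0$, to be chosen in terms of $\eta$ and $\epsilon$, and put
$$\ell=\alpha^{-4},\qquad\tau=\alpha^{-8},\qquad H=\alpha^{-9},\qquad a=\alpha^9.$$
Thus $a\ell^2=a\tau=\tau/H=\alpha$. For frequencies $\lambda\in[\Lambda,2\Lambda]$ we use the scales
$$w=(a/\Lambda)^{1/3},\qquad\delta=\frac1{\Lambda w},\qquad T=\frac w\delta=\frac aw.$$
They are the width, the angular resolution and the length of a packet.

Constants in $\lesssim$ and $O(\cdot)$ depend only on $\eta$ and $\epsilon$. The symbol $o(1)$ refers to $\Lambda\to\infty$ with $P$ and $\alpha$ fixed, and is uniform in the eigenbasis. We write
$$\Av_j=\Lambda^{-2}\sum_{\Lambda\le\lambda_j\le2\Lambda}.$$
We will use Weyl's law $\lambda_j^2\sim4\pi j$. Domination of the Dirichlet heat kernel by the free one gives
\begin{equation}\label{heat}
\Av_j\,\varphi_j(x)^2\lesssim1.
\end{equation}

For a unit vector $\theta$, let $S_\theta$ be the surface $S$ with the positively oriented flat coordinates
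$$X=x\cdot\theta^\perp/w,\qquad Y=x\cdot\theta/T.$$
It has area $2k/a$. We use the commuting operators
$$\D_1=w\,\partial_{\theta^\perp}=\partial_X,\qquad\D_2=T(\partial_\theta-i\lambda)=\partial_Y-i\lambda T,$$
where $\partial_e$ always denotes the spatial derivative in the direction $e$.

\subsection{The packet decomposition}
Let $\varphi=\varphi_j$ and $\lambda=\lambda_j\in[\Lambda,2\Lambda]$. For $\chi\in C_c^\infty(B(0,1))$ and $d(x,\Sigma)>w$, define
$$U_\theta[\chi](x)=\delta^{-1/2}\int\varphi(x+wz)e^{-i\lambda w\theta\cdot z}\chi(z)\,dz.$$
Fix a nonzero radial window $\chi_0\ge0$. Taking derivatives in the frame $(\theta^\perp,\theta)$, set
$$\rho_\theta=\sum_{|\gamma|\le11}|U_\theta[\partial^\gamma\chi_0]|^2,\qquad
\rho^+_\theta=\sum_{|\gamma|\le14}|U_\theta[\partial^\gamma\chi_0]|^2,\qquad
\mu(\theta)=\int\rho_\theta\,dm.$$
The two densities are taken to be zero where $d(x,\Sigma)\le w$.

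\begin{lem}\label{packets}
There is $b\asymp1$ such that $U_\theta:=b\,U_\theta[\chi_0]$ satisfies
\begin{equation}\label{recon}
\varphi=\delta^{-1/2}\int_{S^1}U_\theta\,d\theta\qquad\text{where }d(x,\Sigma)>w.
\end{equation}
With $\kappa=\Lambda/\lambda$, we have
\begin{equation}\label{der}
\D_1U_\theta[\chi]=-U_\theta[\partial_{\theta^\perp}\chi],\qquad\D_2U_\theta[\chi]=\tfrac{i\kappa}2U_\theta[\Delta\chi],
\end{equation}
\begin{equation}\label{schr}
\big(\D_2-\tfrac{i\kappa}2\D_1^2\big)U_\theta[\chi]=O\big(\delta\,|U_\theta[\Delta\partial_\theta\chi]|\big).
\end{equation}
Finally, for all $x,\theta$ and every arc $I$ of length $2\pi/k$,
\begin{equation}\label{avg}
\Av_j\,\rho_\theta^+(x)\lesssim1,\qquad\int_I\mu(\theta)\,d\theta\lesssim\frac1k.
\end{equation}
\end{lem}

\noindent{\it Proof}. Put $L=\lambda w\asymp1/\delta$. The mean value property for the Helmholtz equation gives
$$\int U_\theta[\chi_0](x)\,d\theta=2\pi\delta^{-1/2}\varphi(x)\int J_0(Lz)^2\chi_0(z)\,dz.$$
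The last integral is $\asymp\delta$, which proves (\ref{recon}). Integration by parts and the Helmholtz equation give
$$(w\partial_e-iL\,e\cdot\theta)U_\theta[\chi]=-U_\theta[\partial_e\chi],\qquad U_\theta[\Delta\chi]=2iL\,U_\theta[\partial_\theta\chi].$$
These imply (\ref{der}). The second identity, applied to $\partial_\theta\chi$, gives (\ref{schr}).

A disc $B(x,w)\subset S\setminus\Sigma$ projects to $P$ with multiplicity bounded in terms of $\eta$. Split $[\Lambda,2\Lambda]$ into $O(\Lambda w)$ intervals of length at most $1/w$. On the interval starting at $\lambda_0$, expand $e^{-i(\lambda_j-\lambda_0)w\theta\cdot z}$ in its power series and apply Bessel's inequality to each term. This bounds the sum of $|U_\theta[\chi](x)|^2$ over that interval by $O(\delta^{-1}w^{-2})$. Since $\Lambda w\,\delta^{-1}w^{-2}=\Lambda^2$, the first bound in (\ref{avg}) follows.

For $f$ supported in the unit disc we have the trace inequality $L\int|\widehat f(L\theta)|^2d\theta\lesssim\|f\|_2^2$. Hence $\int_{S^1}\mu\lesssim1$. As $\mu$ is invariant under rotation by $2\pi/k$, this gives the second bound. $\square$

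\subsection{Almost orthogonality}
A {\it packet family} is a measurable family $V_\theta\in C_c^\infty(S\setminus\Sigma)$. Its sum and its majorant are
$$V=\delta^{-1/2}\int V_\theta\,d\theta,\qquad[V_\theta]=\sum_{|\gamma|\le4}|\D^\gamma V_\theta|.$$
Given directions $\theta_1,\dots,\theta_4$, put
$$W_{il}=(1+|\theta_i+\theta_l|/\delta)^{-2},\qquad W=W_{12}W_{34}+W_{13}W_{24}+W_{14}W_{23}.$$
The next lemma is the biorthogonality of Fefferman and C\'ordoba \cite{Fe,Co}. We prove it by integration by parts, which works on $S$ although the packets are much longer than its diameter.

\begin{lem}\label{orth}
For packet families $V^1,\dots,V^4$,
\begin{equation}\label{two}
\Big|\int V^1_{\theta_1}V^2_{\theta_2}\,dm\Big|\lesssim W_{12}\int[V^1_{\theta_1}][V^2_{\theta_2}]\,dm,\qquad\|V^1\|_2^2\lesssim\int\|[V^1_\theta]\|_2^2\,d\theta,
\end{equation}
\begin{equation}\label{four}
\Big|\int\prod_{i=1}^4V^i_{\theta_i}\,dm\Big|\lesssim W\int\prod_{i=1}^4[V^i_{\theta_i}]\,dm.
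\end{equation}
In (\ref{two}), one may replace $\D_2$ by $\delta\D_2$ in the majorants.
\end{lem}

\noindent{\it Proof}. For a unit vector $e$,
\begin{equation}\label{ibp}
\partial_e-i\lambda\,e\cdot\theta=\Lambda\delta\big((e\cdot\theta^\perp)\D_1+(e\cdot\theta)\,\delta\D_2\big).
\end{equation}
Two integrations by parts in the direction of $\theta_1+\theta_2$ give the first bound in (\ref{two}). The second follows from Schur's test, since complex conjugation changes $\theta$ into $-\theta$.

For (\ref{four}), let $\Xi=\sum\theta_i$. Let $d$ be the minimum, over the three pairings $(il)(i'l')$, of $\max(|\theta_i+\theta_l|,|\theta_{i'}+\theta_{l'}|)$. We may assume $d\ge\delta$. It suffices to find $e$ with
\begin{equation}\label{geom}
|e\cdot\Xi|\gtrsim d\,\big(d+\max_i|e\cdot\theta_i^\perp|\big).
\end{equation}
Indeed, four integrations by parts then gain a factor $(\delta/d)^4\lesssim W$.

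If $|\Xi|\ge d/4$, take $e=\Xi/|\Xi|$. Otherwise let $p\le q\le r$ be the numbers $|\theta_1+\theta_2|$, $|\theta_1+\theta_3|$, $|\theta_2+\theta_3|$ in increasing order. Each is at least $d-|\Xi|\ge d/2$. Their squares add up to at least $3$, so $r\ge1$. Viewing the $\theta_i$ as complex numbers of modulus one, we find
$$pqr=\big||\theta_1+\theta_2+\theta_3|^2-1\big|=\big||\Xi|^2-2\,\Xi\cdot\theta_4\big|.$$
Since $|\Xi|^2\le pq/4$, this gives $|\Xi\cdot\theta_4|\gtrsim dq$. Up to sign, $\theta_1,\theta_2,\theta_3$ are within $2q$ of each other, and $\theta_4$ is within $p+|\Xi|\le2q$ of one of them. Hence $e=\theta_4$ satisfies (\ref{geom}). $\square$

\section{Geometry of the unfolded surface}
\subsection{The orbit closure}
Let $\mathcal H$ be the connected component containing $S$ of the stratum $\mathcal H(q_1-1,q_2-1,q_3-1)$. The genus is $(k-1)/2$. Mirzakhani and Wright \cite{MW} found infinitely many triangles whose unfoldings have dense orbit. We check that their method covers all of ours. See \cite{LNZ} for a related use of it.

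\begin{lem}\label{dense}
If $k$ is large in terms of $\eta$, the $GL^+(2,\R)$ orbit of $S$ is dense in $\mathcal H$.
\end{lem}

\noindent{\it Proof}. Up to a constant factor, $S$ is the curve $y^k=z^{q_1}(1-z)^{q_2}$ with the form $\Omega=y\,dz/(z(1-z))$. Let $H^1_n\subset H^1(S,\mathbb C)$ be the eigenspace of $y\mapsto e^{2\pi i/k}y$ for the eigenvalue $e^{2\pi in/k}$. We use two results of \cite{MW}.
\begin{itemize}
\item (\cite[$\S7$]{MW}.) The tangent space to the orbit closure projects onto $\bigoplus_{n\in A}H^1_n$ for a subgroup $A\subset(\Z/k)^*$. If $H^1_n$ and $H^1_{2-n}$ both contain nonzero holomorphic forms, then $n$ and $2-n$ lie in the same coset of $A$.
\item (\cite[Theorem 1.1]{MW}.) If the projection is all of $H^1(S,\mathbb C)$, the orbit closure is a component of a stratum or its hyperelliptic locus.
\end{itemize}

Put $\eta'=\eta/(2\pi)$. Suppose that $nq_i\equiv s_i\pmod k$ with $|s_i|<\eta'k$ for $i=1,2$, and set $s_3=-s_1-s_2$. Then $|s_i|<q_i$ for all three indices. The forms
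$$z^{\pm s_1/k}(1-z)^{\pm s_2/k}\,\Omega$$
are therefore holomorphic, and they belong to $H^1_{1\pm n}$. Thus $n\ne\pm1$ and $(1+n)/(1-n)\in A$.

Let $g$ be the tent function on $\R/\Z$ of height one and support $[-\eta',\eta']$. Its Fourier coefficients are nonnegative and add up to one, and $\widehat g(0)=\eta'$. If a nontrivial character $\psi$ of $(\Z/k)^*$ were trivial on $A$, we would have
$$k\eta'^2\le\sum_ng\Big(\frac{nq_1}k\Big)g\Big(\frac{nq_2}k\Big)
=\sum_{n\ne\pm1}g\Big(\frac{nq_1}k\Big)g\Big(\frac{nq_2}k\Big)\psi\Big(\frac{1+n}{1-n}\Big)\le2\sqrt k.$$
The last step uses the Fourier expansion of $g$ and Weil's bound for mixed character sums. This is impossible for large $k$, so $A=(\Z/k)^*$.

Finally, $S$ is not hyperelliptic. A hyperelliptic involution would fix the three zeros of $\Omega$, whose orders are distinct. It commutes with the cyclic group, so it would descend to an automorphism of the $z$-sphere fixing $0,1,\infty$. It would then belong to the cyclic group, which has odd order. $\square$

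\subsection{Short loops are rare}
Let $\mathcal S$ be a translation surface with coordinates $(X,Y)$, and let $\Sigma_r$ be the open $r$-neighbourhood of its cone points. Define $\mathcal R(\mathcal S)$ as the set of $x\notin\Sigma_{11\ell}$ from which starts a path $[0,s]\to\mathcal S\setminus\Sigma_1$ with
$$0<s\le\tau,\qquad\dot Y=1,\qquad\int_0^s\dot X^2\le H,$$
ending on the closed horizontal segment of half-length $10\ell$ centered at $x$. Put
$$\beta(\Lambda)=\int_{S^1}m(\mathcal R(S_\theta))\,d\theta.$$

\begin{propo}\label{loops}
If $k$ is large in terms of $\eta$, then
$$\limsup_{\Lambda_0\to\infty}\frac1{\log\Lambda_0}\int_1^{\Lambda_0}\beta(\Lambda)\frac{d\Lambda}\Lambda\le\frac{C(\alpha)}k.$$
\end{propo}

\noindent{\it Proof}. In this proof $C$ depends only on $\alpha$. Let $\nu$ be the Masur--Veech probability measure on the surfaces of area $\mathcal A=2k/a$ in $\mathcal H$, and set
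$$p=\int m(\mathcal R(\mathcal S))\,d\nu(\mathcal S).$$

{\it Step 1: reduction to $p\le C/k$.} Up to a fixed dilation, $S_\theta$ is a rotation of $S$ followed by $\mathrm{diag}(e^t,e^{-t})$, where $t=\frac13\log\Lambda+\mathrm{const}$. By Eskin--Mirzakhani--Mohammadi \cite[Theorem 2.6]{EMM}, the averages over $\theta$ and $t\in[0,t_0]$ converge, as $t_0\to\infty$, to the affine measure on the orbit closure. By Lemma \ref{dense} this measure is $\nu$.

Suppose that $(\mathcal S_n,x_n)\to(\mathcal S,x)$ with $x_n\in\mathcal R(\mathcal S_n)$. The corresponding paths have a uniformly convergent subsequence. If the limiting duration is positive, then $x\in\mathcal R(\mathcal S)$. If it is zero, then $x$ lies on a horizontal closed geodesic, because loops with nonzero holonomy cannot shrink to a regular point. By Fatou's lemma, $m(\mathcal R(\cdot))$ is upper semicontinuous at every surface with no horizontal closed geodesic, hence $\nu$-almost everywhere. The upper limit in the statement is thus at most $2\pi p$.

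{\it Step 2: simple loops.} Call a polygonal curve in $\mathcal S\setminus\Sigma$ {\it upward} if $dY>0$ along it. Let $x\in\mathcal R(\mathcal S)$. Replace its path by a fine inscribed polygon. Then replace the last edge, together with the horizontal segment leading back to $x$, by a single edge. After erasing loops we obtain a simple closed upward curve through $x$, of length at most $L_1=\tau+\sqrt{\tau H}+10\ell$.

Let $\mathrm{vol}$ be Lebesgue measure in period coordinates on the space of pointed surfaces $(\mathcal S,x)$ of arbitrary area over $\mathcal H$. This space has complex dimension $d=k+2\le\mathcal A$. The volume of $\{\mathrm{area}\le A\}$ is proportional to $A^d$, and the conditional measure at area $\mathcal A$ is $d\nu\,dm$. Let $\mathcal E$ be the set of pointed surfaces with area in $[\mathcal A,\mathcal A(1+1/d)]$ whose marked point lies on a simple closed upward curve $\gamma$ of length at most $2L_1$. By scaling,
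\begin{equation}\label{lower}
\mathrm{vol}(\mathcal E)\ge p\ \mathrm{vol}\{\mathrm{area}\le\mathcal A\}.
\end{equation}

{\it Step 3: inserting a cylinder.} Let $(\mathcal S,x)\in\mathcal E$. Cut along $\gamma$, and insert a horizontal segment of length $s_0=10L_1$ at each of its points. This gives a surface $\mathcal S'\in\mathcal H$ whose area is larger by at most $C$. Let $x'$ be the midpoint of the segment inserted at $x$.

The inserted band develops to $\{f(Y)\le X\le f(Y)+s_0\}$, with $f(0)=0$ and $|f|\le2L_1$ over one period. It therefore contains a closed geodesic $\gamma'$ through $x'$ with the same holonomy as $\gamma$. The curve $\gamma$ persists under small deformations, and in period coordinates the operation is translation by a fixed real vector. After a countable partition of $\mathcal E$, it is thus volume preserving on each piece.

We claim that $(\mathcal S',x',\gamma')$ determines $(\mathcal S,x)$. A possible band is a union of horizontal segments $[u,u+s_0]$ based at the points of $\gamma'$. Here $u:\gamma'\to(-s_0,0)$ is piecewise linear and $u(x')=-s_0/2$. The segments must avoid $\Sigma$, and consecutive ones on a horizontal leaf must be disjoint. These conditions are convex in $u$, so any two possible bands are joined by a path of possible bands. Collapsing them gives a path of pointed surfaces. Its periods are constant, since they are determined by those of $\mathcal S'$ and by intersection numbers with $\gamma'$. The path is therefore constant, which proves the claim.

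Let $n(\mathcal S',x')$ be the number of closed geodesics of length at most $2L_1$ through $x'$. The claim gives
\begin{equation}\label{upper}
\mathrm{vol}(\mathcal E)\le\int_{\mathcal A\le\mathrm{area}\le\mathcal A(1+C/d)}n(\mathcal S',x')\,d\mathrm{vol}.
\end{equation}
By the Siegel--Veech formula \cite{Ve}, the mean of $n$ at area $A$ is $c_{\rm area}(\mathcal H)\pi(2L_1)^2/A$.

The constant $c_{\rm area}$ of a stratum tends to $1/2$ uniformly as the genus grows, see \cite{Ag} and \cite[Theorem 1.5]{CMSZ}. A stratum with three zeros is either connected or has two spin components. In the second case the ratio of their volumes tends to one \cite[Theorem 1.6]{CMSZ}. Hence $c_{\rm area}(\mathcal H)$ is bounded, and (\ref{lower}) and (\ref{upper}) give
$$p\le C(1+C/d)^d/\mathcal A\le C/k.\qquad\square$$

\section{Equidistribution Theorems}
The straight line flow on $S$ is ergodic in almost every direction \cite{KMS}. Fix a compact set $\Theta$ of ergodic directions, invariant under $D_k$ and $\theta\mapsto-\theta$, whose complement has measure at most $\alpha$.

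\subsection{Non-concentration on packets}
\begin{propo}\label{spread}
To each $\varphi_j$ with $\lambda_j\in[\Lambda,2\Lambda]$ one can associate a packet family $V_\theta$, vanishing for $\theta\notin\Theta$ and supported in $\{d(x,\Sigma)\ge2w\}$, such that
\begin{equation}\label{six}
\|[V_\theta]\|_2^2\lesssim\mu(\theta),\qquad\|[V_\theta]\|_6^6\lesssim\alpha^2k^2\mu(\theta)^3.
\end{equation}
Its sum $V_j$ is real and odd under the reflections of $D_k$, and
\begin{equation}\label{loss}
\Av_j\|\varphi_j-V_j\|_2^2\lesssim\alpha+\beta(\Lambda)+o(1).
\end{equation}
All norms are taken with respect to $m$.
\end{propo}

\noindent{\it Proof}. We work on $S_\theta$ and drop the index $\theta$ from $\rho$ and $\rho^+$. Integrals with no specified measure are with respect to $dX\,dY$. We may assume $\mu(\theta)>0$. Put
$$M=\int\rho=\frac{2k}a\mu(\theta),\qquad t=\frac{30\ell M}\tau=\frac{60\ell k}\alpha\mu(\theta).$$
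Let $Q(x,r)=x+[-r,r]^2$. The squares we use are immersed in $S\setminus\Sigma$, and $\rho(Q)$ denotes the integral of $\rho$ over $Q$, counted with multiplicity.

{\it Step 1: the cutoff.} Let $G$ be the set of $x\notin\Sigma_{20\ell}$ with $\rho(Q(x,4\ell))\le t$. Let $c_\theta$ be the convolution of $1_G$ with a fixed radial mollifier of radius $1/2$, and set
$$V_\theta=1_\Theta(\theta)\,c_\theta U_\theta.$$
The construction respects $D_k$, and $V_{-\theta}=\overline{V_\theta}$. The derivatives of $c_\theta$ are bounded. By (\ref{der}), $[V_\theta]$ is therefore bounded by a constant times $\sum_{|\gamma|\le8}|U_\theta[\partial^\gamma\chi_0]|$, and it vanishes off the support of $c_\theta$. This gives the first bound in (\ref{six}).

Let $|\gamma|\le8$ and $u=e^{-i\lambda TY}U_\theta[\partial^\gamma\chi_0]$, pulled back to a square $Q(x',2\ell)$. Multiply $u$ by a cutoff adapted to that square and equal to one on $Q(x',\ell)$. By (\ref{schr}), for large $\Lambda$ the product solves the one dimensional Schr\"odinger equation with a source $O(\ell^{-1}\sqrt\rho)$. The Strichartz estimate from $L^1_YL^2_X$ to $L^6$ gives
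$$\int_{Q(x',\ell)}|u|^6\lesssim\ell^{-3}\rho(Q(x',2\ell))^3.$$
If $Q(x',\ell)$ meets the support of $c_\theta$, then $\rho(Q(x',2\ell))\le t$. Integrating over these centers $x'$, we obtain
$$\int[V_\theta]^6\lesssim\ell^{-3}t^2\int\rho\lesssim\alpha^2k^2\mu(\theta)^2\int\rho.$$
This is the second bound in (\ref{six}).

Near every point outside
$$B=\Sigma_{21\ell}\cup B',\qquad B'=\{x\notin\Sigma_{21\ell}:\rho(Q(x,5\ell))>t\},$$
we have $c_\theta=1$. It remains to bound the mass of $B$. We discard the countably many $\theta$ for which $S_\theta$ has a horizontal closed geodesic.

{\it Step 2: the flow lines of the current.} Define
$$p=\kappa\sum_{|\gamma|\le11}\mathrm{Im}\big(\overline{U_\theta[\partial^\gamma\chi_0]}\ \partial_XU_\theta[\partial^\gamma\chi_0]\big).$$
Then $p^2\lesssim\rho\rho^+$, and (\ref{schr}) gives $\partial_Y\rho+\partial_Xp=O(\delta\rho^+)$ outside $\Sigma_2$. Choose a smooth function $0\le\zeta\le1$ with bounded gradient, equal to zero on $\Sigma_2$ and to one outside $\Sigma_3$. For a number $\epsilon_0>0$, which will tend to zero, put
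$$\varrho=\zeta\rho+\epsilon_0,\qquad Z=(\zeta p/\varrho,\,1),\qquad e=\mathrm{div}(\varrho Z).$$
We have
\begin{equation}\label{div}
|e|\lesssim(1_{\Sigma_3}+\delta)\rho^+,\qquad\varrho Z_X^2\lesssim\rho^+.
\end{equation}

The field $Z$ is smooth, and it is vertical in $\Sigma_2$. Its flow $\Phi_s$ is therefore defined for all times at almost every point. Let $D_s$ be the Jacobian of $\Phi_s$, and set
$$\sigma(x)=\min_{0\le s\le\tau}\varrho(\Phi_sx)D_s(x).$$
The derivative of $\varrho(\Phi_sx)D_s(x)$ in $s$ is $e(\Phi_sx)D_s(x)$. Hence, for every $f\ge0$ and $0\le s\le\tau$,
\begin{equation}\label{dom}
\int(\varrho-\sigma)\le\tau\int|e|,\qquad\int\sigma\cdot f\circ\Phi_s\le\int\varrho f.
\end{equation}

Let $\sigma'$ be obtained from $\sigma$ by setting it to zero on three sets. The first consists of the points whose trajectory has $\int_0^\tau\dot X^2>H$. By (\ref{div}) and (\ref{dom}), its $\sigma$-mass is $O(\frac\tau H\int\rho^+)$. The second consists of the points whose trajectory meets $\Sigma_1$ during $[0,\tau]$. Such a trajectory spends at least unit time in $\Sigma_2$, where $\varrho=\epsilon_0$, so this set has $\sigma$-mass at most $2k\tau\epsilon_0/a$. The third set is $\mathcal R=\mathcal R(S_\theta)$. Thus the nonnegative function $r=\varrho-\sigma'$ satisfies
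\begin{equation}\label{rest}
\limsup_{\epsilon_0\to0}\int r\lesssim\int\Big(\tau1_{\Sigma_3}+\tau\delta+\frac\tau H+1_{\mathcal R}\Big)\rho^+.
\end{equation}

{\it Step 3: the flux bound.} Let $x\notin\Sigma_{21\ell}$, and let $I$ be a horizontal slice of $Q_x:=Q(x,5\ell)$. Put $I'=I\cap\{\sigma'>0\}$. No point of $I'$ returns to $I$ at a time in $(0,\tau]$, since it would then belong to $\mathcal R$. So $(z,s)\mapsto\Phi_sz$ is injective on $I'\times[0,\tau]$. Its Jacobian is $D_s(z)$, because $Z_Y=1$. It follows that
$$\tau\int_I\sigma'\,dX\le\int\varrho.$$
Integrating over the slices gives $\sigma'(Q_x)\le t/2$ when $\epsilon_0$ is small. Since $\rho\le\sigma'+r$ on $Q_x$, every $x\in B'$ satisfies $r(Q_x)\ge\rho(Q_x)/2$. Consequently
$$\int_{B'}\rho\le2\int_{B'}\rho(x)\frac{r(Q_x)}{\rho(Q_x)}\,dx
=2\int r(z)\int_{Q_z\cap B'}\frac{\rho(x)}{\rho(Q_x)}\,dx\,dz\le8\int r.$$
For the last inequality, note that each quadrant of $Q_z$ is contained in $Q_x$ for all $x$ in that quadrant.

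{\it Step 4: averaging.} The total cone angle is $2\pi k$, so $m(\Sigma_R)\lesssim aR^2$ for all $R$. By Step 3, (\ref{rest}) and (\ref{avg}),
$$\Av_j\int_{S^1}\int_B\rho\,dm\,d\theta\lesssim a\ell^2+a\tau+\tau\delta+\frac\tau H+\beta(\Lambda)\lesssim\alpha+\beta(\Lambda)+o(1).$$
The directions outside $\Theta$ contribute $O(\alpha)$, again by (\ref{avg}).

Let $\psi$ be a cutoff on $S$ at scale $w$, which vanishes near $\{d(x,\Sigma)\le w\}$ and equals one on $\{d(x,\Sigma)\ge2w\}$. By (\ref{recon}), $\psi(\varphi_j-V_j)$ is the sum of the family $\psi(U_\theta-V_\theta)$. We estimate it by (\ref{two}), with $\delta\D_2$ in the majorants. The mass of $\varphi_j$ within distance $2w$ of $\Sigma$ is $o(1)$ on average, by (\ref{heat}). This proves (\ref{loss}). $\square$

\subsection{A Wick formula}
\begin{propo}\label{wick}
Let $V^1,\dots,V^4$ be packet families vanishing for $\theta\notin\Theta$. Assume that they satisfy (\ref{six}) with a common function $\mu$ which obeys the second bound in (\ref{avg}). Writing $\langle f\rangle=\int f\,dm$, we have
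\begin{multline*}
\langle V^1V^2V^3V^4\rangle=\langle V^1V^2\rangle\langle V^3V^4\rangle+\langle V^1V^3\rangle\langle V^2V^4\rangle\\
+\langle V^1V^4\rangle\langle V^2V^3\rangle+O(\alpha+1/k)+o(1).
\end{multline*}
\end{propo}

\noindent{\it Proof}. Expand each factor in $\theta$. The difference between the left side and the three products becomes $\delta^{-2}\int\mathcal C(\theta_1,\dots,\theta_4)$, where $\mathcal C$ is the same difference for the four functions $V^i_{\theta_i}$. Put $\Pi=\prod\mu(\theta_i)^{1/2}$. Interpolation in (\ref{six}) gives $\|[V^i_\theta]\|_4^4\lesssim\alpha k\mu(\theta)^2$. By Lemma \ref{orth},
$$|\mathcal C|\lesssim(1+\alpha k)W\Pi.$$

Fix a large number $h$, and let $d$ be as in the proof of Lemma \ref{orth}. By Schur's test, the region $d>h\delta$ contributes $O((1+\alpha k)/h)$. On the remaining region we may assume, by symmetry, that
$$|\theta_1+\theta_2|\le h\delta,\qquad|\theta_3+\theta_4|\le h\delta.$$

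Suppose first that $|\theta_1\cdot\theta_3^\perp|\le1/k$. Then all four directions lie in $I\cup(-I)$, where $I$ is one of $O(k)$ arcs of length $O(1/k)$. By Schur's test the contribution is
$$\lesssim(1+\alpha k)\sum_I\Big(\int_{I\cup(-I)}\mu\Big)^2\lesssim\alpha+\frac1k.$$

Suppose now that $|\theta_1\cdot\theta_3^\perp|>1/k$. The integral of $\delta^{-2}\Pi$ over this region is $O(h^2)$, so it suffices to show that $\mathcal C=o(1)\Pi$ uniformly. The second and third products are $o(1)\Pi$ by (\ref{two}). We may assume $\Pi>0$ and $\theta_1\in\Theta$. Set
$$f=\frac{V^1_{\theta_1}V^2_{\theta_2}}{\sqrt{\mu(\theta_1)\mu(\theta_2)}},\qquad
g=\frac{V^3_{\theta_3}V^4_{\theta_4}}{\sqrt{\mu(\theta_3)\mu(\theta_4)}}.$$
These functions are bounded in $L^3$, independently of $\Lambda$. By (\ref{ibp}) and the identity $\Lambda\delta^2=1/T$, both $\partial_{\theta_1}f$ and $\partial_{\theta_3}g$ tend to zero in $L^3$. We must show that $\langle fg\rangle-\langle f\rangle\langle g\rangle\to0$.

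Given any sequence of such data with $\Lambda\to\infty$, pass to a subsequence along which the directions converge and $f,g$ have weak limits $f_\infty,g_\infty$. The two limiting directions are transverse. The divergence of $f\theta_1$ and the curl of $g\theta_3^\perp$ tend to zero. By the div-curl lemma \cite{Mu}, $fg\to f_\infty g_\infty$ in distributions on $S\setminus\Sigma$. Since $fg$ is bounded in $L^{3/2}$, we get $\langle fg\rangle\to\langle f_\infty g_\infty\rangle$. The function $f_\infty$ is invariant under the flow in a direction belonging to $\Theta$, so it is constant. This proves the required convergence. Finally let $h\to\infty$. $\square$

\subsection{Proof of Theorem \ref{main2}}
Let $K_0=\lceil1/\epsilon\rceil$. Call $j$ {\it good} if $\lambda_j,\lambda_{j+K_0}\in[\Lambda,2\Lambda]$, if $\lambda_{j+K_0}-\lambda_j\le1/T$, and if for $0\le n\le K_0$,
$$\|\varphi_{j+n}-V_{j+n}\|_2^2+\int_{d(x,\partial P)\le2w}\varphi_{j+n}^2\le\alpha^{1/2}.$$
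The gaps $\lambda_{j+K_0}-\lambda_j$ add up to $O(\Lambda)$, so only $O(\Lambda T)=o(\Lambda^2)$ of them exceed $1/T$. By (\ref{heat}), (\ref{loss}) and Markov's inequality, the number of indices in the window which are not good is
\begin{equation}\label{count}
\lesssim\big(\alpha^{1/2}+\alpha^{-1/2}\beta(\Lambda)+o(1)\big)\Lambda^2.
\end{equation}

Let $j$ be good, and put $\lambda=\lambda_j$ and $\epsilon_1=\alpha^{1/4}+1/k$. For $|y|\le2/\epsilon$ define
$$V_n^y(x)=V_{j+n}(x+y/\lambda),\qquad c_{nn'}(y)=\langle V_n^yV_{n'}^0\rangle.$$
Then $\langle V_n^yV_{n'}^{y'}\rangle=c_{nn'}(y-y')$. Replacing $\lambda_{j+n}$ by $\lambda$ changes $\D_2$ by a bounded constant, and translation does not affect (\ref{six}). Hence Proposition \ref{wick} applies to any four of the $V_n^y$, with $\mu$ the sum of the functions attached to $\varphi_j,\dots,\varphi_{j+K_0}$.

Up to $O(\epsilon_1)$, the function $c_{nn}(y)$ equals
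$$\int_{d(x,\Sigma)>w}\varphi_{j+n}(x+y/\lambda)\varphi_{j+n}(x)\,dm.$$
As a function of $y$, this integral solves the Helmholtz equation with frequency $1+o(1)$. It has bounded gradient and is invariant under rotation by $2\pi/k$. It is therefore within $O(1/k)$ of its circular mean. Together with Bessel's inequality, this gives
\begin{equation}\label{cov}
c_{nn}(y)=J_0(y)+O(\epsilon_1)+o(1),\qquad\sum_{n'=0}^{K_0}c_{nn'}(y)^2\le1+O(\epsilon_1).
\end{equation}

Let $v_n$ equal $V_{j+n}$ on the $(\epsilon\lambda)^{-1}$-neighbourhood of $P$ in the plane, and zero elsewhere. This makes sense because $V_{j+n}$ vanishes near the vertices. Since $j$ is good, $\|\varphi_{j+n}-v_n\|_{L^2(\R^2)}\lesssim\epsilon_1$. Up to a common sign, the variables $v_n^{[j]}(y)$ with $|y|\le1/\epsilon$ have the same joint law as the variables $V_n^{\omega y}(x)$ on $S\times O(2)$. By Proposition \ref{wick}, (\ref{cov}) and Wick's formula for $F$, the function $v=v_0$ satisfies (a) with errors $O(\epsilon_1)+o(1)$.

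For (b), consider $K^{-1}\sum_{n<K}V_n^yV_n^{y'}$. Its mean on $S$ is $J_0(y-y')+O(\epsilon_1)+o(1)$. By Proposition \ref{wick}, its variance is
$$\frac1{K^2}\sum_{n,n'<K}\big(c_{nn'}(0)^2+c_{nn'}(y-y')c_{nn'}(y'-y)\big)+O(\epsilon_1)+o(1).$$
By (\ref{cov}) this is at most $2/K+O(\epsilon_1)+o(1)$. Thus every good index is $\epsilon$-regular, provided that $\alpha$ and $1/k$ are small in terms of $\eta,\epsilon$, and $\Lambda$ is large.

Each index $j$ belongs to the windows with $\Lambda\in[\lambda_j/2,\lambda_j]$. Integrate (\ref{count}) against $\Lambda^{-3}d\Lambda$, and use Weyl's law and Proposition \ref{loops}. The upper logarithmic density of the irregular indices is then
\begin{equation}\label{final}
\lesssim\alpha^{1/2}+\alpha^{-1/2}C(\alpha)/k.
\end{equation}
Integrating against $\Lambda^{-1}d\Lambda$ instead, we find that their proportion in $\{\lambda_j\le\Lambda_0\}$ is
$$\lesssim\alpha^{1/2}+\alpha^{-1/2}\bar\beta(\Lambda_0)+o(1),\qquad\bar\beta(\Lambda_0)=\Lambda_0^{-2}\int_1^{\Lambda_0}\beta(\Lambda)\Lambda\,d\Lambda.$$
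The logarithmic averages of $\bar\beta$ are bounded by those of $\beta$, so $\liminf\bar\beta\le C(\alpha)/k$. The function $\bar\beta$ does not depend on the eigenbasis. Choosing first $\alpha$ small and then $k_0$ large in (\ref{final}) proves both assertions. $\square$

\subsection{Proof of Theorem \ref{main}}
For $n\ge2$, let $\mathcal U_n$ be the set of triangles with the following property: for some $N\ge n$, every eigenbasis has fewer than $N/n$ indices $j\le N$ which are not $\frac1n$-regular. By Theorem \ref{main2}, $\mathcal U_n$ is dense.

It is also open. Let $P\in\mathcal U_n$ with corresponding integer $N$, and let $P_i\to P$ carry arbitrary eigenbases. The eigenvalues converge. Along a subsequence, the first $N+n$ eigenfunctions converge in $L^2(\R^2)$ to the beginning of an eigenbasis of $P$. Definition \ref{reg} consists of strict inequalities over compact sets of parameters, and translation is continuous in $L^2$ and $L^4$. So an index $j\le N$ which is regular for the limit is regular for large $i$, with the same $v$. This proves openness.

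Let $P\in\bigcap\mathcal U_n$, with corresponding integers $N_n$. Let $\mathcal J_n$ be the set of $j\le N_n/2$ such that
\begin{equation}\label{Jn}
\#\{i\in[j,j+K):i\text{ is not $\tfrac1n$-regular}\}\le K/\sqrt n\qquad\text{for all }K\le N_n/2.
\end{equation}
Cover the other indices $j\le N_n/2$ greedily, from the left, by disjoint intervals violating (\ref{Jn}). This shows that there are at most $N_n/\sqrt n$ of them. Hence $\mathcal J=\bigcup\mathcal J_n$ has upper density one. Each $\mathcal J_n$ is finite, so as $j\to\infty$ in $\mathcal J$ we have $j\in\mathcal J_n$ with $n\to\infty$. Taking $K=1$ in (\ref{Jn}) shows that $j$ is $\frac1n$-regular. This gives statement (2). The $L^1$ bound follows from $\|v\|_2^2\le\|v\|_1^{2/3}\|v\|_4^{4/3}$ on $P$.

For (1), fix $R$. Let $C_R(x,y)$ be the average of $\varphi_j(z)\varphi_j(z+y/\lambda_j)$ over $B(x,R/\lambda_j)$. Replace $\varphi_j$ by $v_j$, apply Cauchy--Schwarz and use (a). We obtain
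$$\limsup_j\E\,|C_R(x,\omega y)-J_0(y)|\le\mathrm{Var}\Big(\frac1{\pi R^2}\int_{|z|\le R}F(z)F(z+y)\,dz\Big)^{1/2}.$$
The right side tends to zero as $R\to\infty$, by Wick's formula and the decay of $J_0$. Since $\|\nabla\varphi_j\|_2=\lambda_j$, the map $y\mapsto C_R(\cdot,y)$ is $1$-Lipschitz into $L^1(\R^2)$. The average over $\omega$ can therefore be removed.

Also, $C_R(\cdot,0)$ has total integral one, so its integral outside $P$ is small. By Cauchy--Schwarz the same holds for $|C_R(\cdot,y)|$. Thus
$$\lim_{R\to\infty}\limsup_j\|C_R(\cdot,y)-J_0(y)1_P\|_{L^1(\R^2)}=0.$$
Now convolve with the normalized indicator of $B(0,r_j)$. This changes $1_P$ by $o(1)$ in $L^1$. It turns $C_R(\cdot,y)$ into the average appearing in (1), up to an $L^1$ error $O(R/(\lambda_jr_j))$. Statement (1) follows. $\square$

\section{Counting nodal domains}
\subsection{Proof of Corollary \ref{domains}}
We first show that $f_j^{[j]}$, with $x,\omega$ and $(\xi_n)$ all random, converges in law to $F$ in the topology of locally uniform convergence. Conditionally on $(x,\omega)$ it is Gaussian, with covariance
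$$\Gamma_j(y,y')=\frac1{K_j}\sum_{n<K_j}\varphi_{j+n}^{[j]}(y)\varphi_{j+n}^{[j]}(y').$$
Fix $K$. Up to an $L^1$ error $O(K/K_j)$, this is the mean over $i\in[j,j+K_j)$ of the corresponding averages over the blocks $[i,i+K)$. Weyl's law gives $\lambda_i/\lambda_j\to1$. By (\ref{Jn}) and condition (b),
$$\limsup_j\E\,|\Gamma_j(y,y')-J_0(y-y')|\le2/\sqrt K.$$
Since $K$ is arbitrary, the finite dimensional distributions converge. When $d(x,\partial P)>2R/\lambda_j$, interior elliptic estimates apply to each eigenfunction. They bound the mean square $H^2$ norm of $f_j^{[j]}$ on $B(0,R)$, which gives tightness.

The rest follows the approach of Nazarov and Sodin \cite{NS}. For a continuous function $u$ on $\R^2$, let $D(u)$ be the nodal domain containing the origin. Put $h(u)=1/|D(u)|$ if $u(0)\ne0$ and $1\le|D(u)|<\infty$, and $h(u)=0$ otherwise. Then $0\le h\le1$ and
$$\lambda_j^{-2}\mathcal N(f_j)=\E\,h(f_j^{[j]}).$$

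Almost surely, $F$ has no singular zeros, and its bounded nodal domains have area greater than one by Faber--Krahn. The event that $D(F)$ is unbounded and has area at most a given number has probability zero. Otherwise, by stationarity, the expected number of such domains meeting $B(0,R)$ would be at least $cR^2$. They all cross the boundary circle, on which $F$ has only $O(R)$ zeros in expectation. Hence $\mathbb E\,h(F)=\mathbb E\,|D(F)|^{-1}=c_{NS}$.

The functional $h$ is almost surely continuous at $F$. If $D(F)$ is bounded, then $F$ changes sign across its boundary, so its area is stable under uniformly small perturbations. If $D(F)$ has infinite area, then $D(u)$ has arbitrarily large area for $u$ close to $F$.

Let $h_R(u)$ be the average of $h(u(z+\cdot))$ over $|z|\le R$. It is bounded and almost surely continuous at $F$. Moreover $\E\,h_R(f_j^{[j]})-\E\,h(f_j^{[j]})\to0$, since only the points $x$ within $R/\lambda_j$ of $\partial P$ contribute to the difference. Therefore
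$$\limsup_j\mathbb E\,\big|\lambda_j^{-2}\mathcal N(f_j)-c_{NS}\big|\le\mathbb E\,|h_R(F)-c_{NS}|.$$
The spectral measure of $F$ has no atoms, so $F$ is ergodic. The right side thus tends to zero as $R\to\infty$. $\square$

\subsection{Single eigenfunctions and further questions}
The following points are not settled in this paper.
\begin{itemize}
\item Theorem \ref{main} shows that no mass is lost in a local limit of the $\varphi_j$, $j\in\mathcal J$, and that almost every ergodic component of such a limit has covariance $J_0$. To treat $K_j=1$ by the argument above, it would suffice to know that these components are Gaussian.
\item Logarithmic density enters Theorem \ref{main2} only through the time average in \cite{EMM}. Equidistribution of expanding circles without that average would give natural density.
\item Does Theorem \ref{main} hold, with density one, for every irrational triangle? Right and isosceles triangles lie outside the scope of Lemma \ref{dense} and would need another argument.
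\item Do the nodal domains of $f_j$ of area less than $\lambda_j^{-2}$ number $o(\lambda_j^2)$? For the unrestricted count, Corollary \ref{domains} gives only the lower bound with constant $c_{NS}$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ABL} M. Ab\'ert, N. Bergeron and E. Le Masson. Eigenfunctions and random waves in the Benjamini--Schramm limit. arXiv:1810.05601.
\bibitem{Ag} A. Aggarwal. Large genus asymptotics for Siegel--Veech constants. {\em Geom. Funct. Anal.} 29, 2019.
\bibitem{Berry} M. V. Berry. Regular and irregular semiclassical wavefunctions. {\em J. Phys. A} 10, 1977.
\bibitem{BS} E. Bogomolny and C. Schmit. Percolation model for nodal domains of chaotic wave functions. {\em Phys. Rev. Lett.} 88, 2002.
\bibitem{Bo} J. Bourgain. On toral eigenfunctions and the random wave model. {\em Israel J. Math.} 201, 2014.
\bibitem{BW} J. Buckley and I. Wigman. On the number of nodal domains of toral eigenfunctions. {\em Ann. Henri Poincar\'e} 17, 2016.
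\bibitem{CH} Y. Canzani and B. Hanin. Local universality for zeros and critical points of monochromatic random waves. {\em Comm. Math. Phys.} 378, 2020.
\bibitem{CMSZ} D. Chen, M. M\"oller, A. Sauvaget and D. Zagier. Masur--Veech volumes and intersection theory on moduli spaces of Abelian differentials. {\em Invent. Math.} 222, 2020. arXiv:1901.01785.
\bibitem{Co} A. C\'ordoba. The Kakeya maximal function and the spherical summation multipliers. {\em Amer. J. Math.} 99, 1977.
\bibitem{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi. Isolation, equidistribution, and orbit closures for the $SL(2,\R)$ action on moduli space. {\em Ann. of Math.} 182, 2015.
\bibitem{Fe} C. Fefferman. A note on spherical summation multipliers. {\em Israel J. Math.} 15, 1973.
\bibitem{GW} A. Granville and I. Wigman. Planck-scale mass equidistribution of toral Laplace eigenfunctions. {\em Comm. Math. Phys.} 355, 2017.
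\bibitem{Han} X. Han. Small scale quantum ergodicity in negatively curved manifolds. {\em Nonlinearity} 28, 2015.
\bibitem{HR} H. Hezari and G. Rivi\`ere. $L^p$ norms, nodal sets, and quantum ergodicity. {\em Adv. Math.} 290, 2016.
\bibitem{HJ} L. Hillairet and C. Judge. Generic spectral simplicity of polygons. {\em Proc. Amer. Math. Soc.} 137, 2009.
\bibitem{HK} P. Humphries and R. Khan. On the random wave conjecture for dihedral Maa{\ss} forms. {\em Geom. Funct. Anal.} 30, 2020.
\bibitem{Ing1} M. Ingremeau. Lower bounds for the number of nodal domains for sums of two distorted plane waves in non-positive curvature. {\em Asian J. Math.} 24, 2020.
\bibitem{Ing2} M. Ingremeau. Local weak limits of Laplace eigenfunctions. {\em Tunis. J. Math.} 3, 2021.
\bibitem{JN} D. Jakobson and F. Naud. On the nodal lines of Eisenstein series on Schottky surfaces. arXiv:1503.06589.
\bibitem{KMS} S. Kerckhoff, H. Masur and J. Smillie. Ergodicity of billiard flows and quadratic differentials. {\em Ann. of Math.} 124, 1986.
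\bibitem{LNZ} A. Larsen, C. Norton and B. Zykoski. Strongly obtuse rational lattice triangles. arXiv:2009.00174.
\bibitem{LR} S. Lester and Z. Rudnick. Small scale equidistribution of eigenfunctions on the torus. {\em Comm. Math. Phys.} 350, 2017.
\bibitem{MR} J. Marklof and Z. Rudnick. Almost all eigenfunctions of a rational polygon are uniformly distributed. {\em J. Spectr. Theory} 2, 2012.
\bibitem{MW} M. Mirzakhani and A. Wright. Full rank affine invariant submanifolds. {\em Duke Math. J.} 167, 2018. arXiv:1608.02147.
\bibitem{Mu} F. Murat. Compacit\'e par compensation. {\em Ann. Scuola Norm. Sup. Pisa} 5, 1978.
\bibitem{NS} F. Nazarov and M. Sodin. Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. {\em Zh. Mat. Fiz. Anal. Geom.} 12, 2016.
\bibitem{OA} OpenAI. Ergodicity of triangular billiards with an irrational angle. Preprint, September 2026, github.com/openai/math.
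\bibitem{SW} P. Sarnak and I. Wigman. Topologies of nodal sets of random band limited functions. arXiv:1510.08500.
\bibitem{Ve} W. A. Veech. Siegel measures. {\em Ann. of Math.} 148, 1998.
\bibitem{ZZ} S. Zelditch and M. Zworski. Ergodicity of eigenfunctions for ergodic billiards. {\em Comm. Math. Phys.} 175, 1996.
\end{thebibliography}
\end{document}
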